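\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Interacting diffusions on random graphs]{Short proofs of the limit theorems for weakly interacting diffusions on time varying random graphs}
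\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60F05, 60K35, 60H30, 05C80}
\keywords{dynamical random graphs, propagation of chaos, central limit theorem, contiguity, martingale representation}

\begin{abstract}
Bhamidi, Budhiraja and Wu proved a law of large numbers and a path space central limit theorem for diffusions that interact along the edges of a time varying random graph. We give short proofs of both. The law of large numbers, with an improved rate, follows from one application of Gronwall's lemma to errors conditioned on the presence of finitely many edges. The improved rate makes the particle system contiguous to a system of independent particles. The central limit theorem, for every square integrable functional of the trajectory, then follows from It\^o's representation of a single random variable and a second moment computation. No limit theory for symmetric statistics or for the likelihood ratio is needed.
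\end{abstract}

\maketitle

\section{Introduction}

This paper concerns $N$ diffusing particles placed at the vertices of a random graph whose edges appear and disappear over time. The coefficients of each particle are averages over its current neighbors. Bhamidi, Budhiraja and Wu \cite{BBW} proved two limit theorems for this system. The first \cite[Theorem 3.1]{BBW} shows that the particles are close to independent nonlinear diffusions once the expected degrees are large. The second \cite[Theorem 4.2]{BBW}, which takes most of the work, is a central limit theorem (CLT) for all square integrable functionals of the trajectories. It holds when the edge probabilities stay away from zero. Our purpose is to give simpler proofs of both.

On the complete graph, the law of large numbers is classically proved by coupling \cite{Sz91}, and path space CLTs of this kind go back to Sznitman \cite{Sz84} and Shiga and Tanaka \cite{ST}. For static Erd\H{o}s--R\'enyi graphs, fluctuation theorems have since been obtained by Coppini, Lu\c{c}on and Poquet \cite{CLP} when $Np_N^4\to\infty$, and by Shkolnikov and Yeung \cite{SY} when $Np_N^2\to\infty$. These two papers allow $p_N\to0$, which we do not consider in the CLT. They treat time marginals in negative Sobolev spaces, for smooth coefficients, and do not contain the CLT of \cite{BBW}. We know of no earlier proof of that theorem other than the original one.

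\subsection{Informal overview of the results and proof techniques}

Theorems \ref{thm:lln} and \ref{thm:clt} below contain the two theorems of \cite{BBW}. In the first, the mean square error is bounded by the inverse of the expected degree, in place of its inverse square root. In the second, a compactness assumption on the edge probabilities is dropped.

The proof of the CLT in \cite{BBW} determines the limit law of the likelihood ratio between the interacting and the independent systems. This uses the Dynkin--Mandelbaum theorem \cite{DM}, an extension of Janson's theorem on incomplete $U$-statistics \cite{Ja}, trace identities, and a formula from \cite{ST} for exponential moments of double Wiener integrals. We keep the change of measure, but use only a first moment bound on the log-likelihood ratio. There are three steps.

\begin{enumerate}
\item In the coupling argument, the difficulty is that the error of particle $j$ depends on the edge $ij$ that multiplies it. We condition on this edge being present. The conditioned graph still has independent edges, so the estimate closes once any finite number of such conditionings is allowed.
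\item The resulting rate bounds the log-likelihood ratio in $L^1$. Hence whatever is negligible in probability for independent particles is negligible for the interacting ones.
\item The asserted variance for a test function $\phi$ is $\|f\|^2$, where $f$ solves a linear equation $f-Af=\bphi$. Writing $f$ as a stochastic integral splits the fluctuation exactly into an i.i.d.\ sum, a local martingale and a remainder. By step (2), the remainder and the quadratic variation need only be estimated for independent particles.
\end{enumerate}

The outside results used are well-posedness of the equations, basic It\^o calculus including the Girsanov and It\^o representation theorems, and the classical limit theorems for i.i.d.\ sums.

Several of the ideas have precedents. The coupling is that of \cite{Sz91}, and the change of measure is that of \cite{Sz84,ST,BBW}. Comparable coupling bounds on static graphs appear in \cite{DGL}, and the influence of individual edges is isolated, by a different method, in \cite{BCW}. Contiguity is Le Cam's notion \cite[Chapter 6]{vdV}. Step (2) amounts to a bound on relative entropy, and such bounds are well known on the complete graph \cite{BZ,JW,DH}. Nash, Pavliotis and Kantas \cite{NPK} deduce contiguity from them, and Wang, Zhao and Zhu \cite{WZZ} use them to discard the quadratic term in a fluctuation theorem. Decompositions into a martingale and a small remainder are obtained from backward equations, for regular functionals of the time marginals, in \cite{JT,PW}. In step (3) It\^o's representation takes the place of the backward equation. Its combination with contiguity is what allows an arbitrary $L^2$ functional to be treated directly.

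\subsection{Organization}

Section \ref{sec:model} recalls the model. The two theorems are stated in Sections \ref{sec:lln} and \ref{sec:clt}. Section \ref{sec:prelim} contains two second moment estimates, and Sections \ref{sec:pflln} and \ref{sec:pfclt} prove the theorems. The appendix derives the usual consequences of Theorem \ref{thm:lln}.

\subsection{Notation}

The horizon $T<\infty$ is fixed. We write $\cC_d$ for the space of continuous paths $[0,T]\to\R^d$ and put $\|x\|_{*,t}\doteq\sup_{s\le t}\|x_s\|$. Vectors and matrices carry the Euclidean norm. The larger of the supremum norm and the Lipschitz constant of $g$ is $\|g\|_{BL}$. For a probability measure $\theta$, $L^2_c(\theta)$ is the mean zero subspace of $L^2(\theta)$. The letter $\kappa$ denotes a finite constant that may change from line to line. It depends only on $d$, $T$, the numbers $K$ and $L$ introduced below and, in Section \ref{sec:pfclt}, a lower bound on the edge probabilities.

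\section{Model}\label{sec:model}

\subsection{Random graph}

Each $i\in\mathbb N$ has a fixed type in $\{1,\dots,K\}$, and each type occurs infinitely often. Let $\bN\doteq\{1,\dots,N\}$, let $\bN_\alpha\subset\bN$ be the set of vertices of type $\alpha$, and let $N_\alpha\doteq|\bN_\alpha|$. For each $N$ we are given independent $\{0,1\}$-valued processes $\xi_{ij}=\xi_{ji}$, $1\le i<j\le N$, right continuous with left limits, such that
\[
\PP(\xi_{ij}(t)=1)=p_{\alpha\gamma,N}(t),\qquad i\in\bN_\alpha,\ j\in\bN_\gamma,\ i\ne j .
\]
Nothing else is assumed about their evolution in time. Set $\xi_{ii}\equiv1$ and
\[
N_{i,\gamma}(t)\doteq\sum_{j\in\bN_\gamma}\xi_{ij}(t),\qquad
\bar N\doteq\min_\alpha N_\alpha,\qquad
\bar p_N\doteq\inf_{t\le T}\min_{\alpha,\gamma}p_{\alpha\gamma,N}(t).
\]

\subsection{Interacting particle system}

Let $W^i$ be standard $d$-dimensional Brownian motions, and let $X^i_0$ be $\R^d$-valued random variables whose laws depend only on the type of $i$. The Brownian motions, initial states and edge processes are mutually independent. Given kernels $\bar b_{\alpha\gamma}\colon\R^d\times\R^d\to\R^d$ and $\bar\sigma_{\alpha\gamma}\colon\R^d\times\R^d\to\R^{d\times d}$, put
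\[
b_{\alpha\gamma}(x,\theta)\doteq\int\bar b_{\alpha\gamma}(x,y)\,\theta(dy),\qquad
\sigma_{\alpha\gamma}(x,\theta)\doteq\int\bar\sigma_{\alpha\gamma}(x,y)\,\theta(dy).
\]
Particle $i\in\bN_\alpha$ follows the equation
\begin{equation}\label{eq:Z}
\begin{aligned}
Z^{i,N}_t&=X^i_0+\sum_{\gamma=1}^K\int_0^t b_{\alpha\gamma}(Z^{i,N}_s,\mu^{i,\gamma,N}_s)\,ds
+\sum_{\gamma=1}^K\int_0^t\sigma_{\alpha\gamma}(Z^{i,N}_s,\mu^{i,\gamma,N}_s)\,dW^i_s,\\
\mu^{i,\gamma,N}_s&\doteq\frac1{N_{i,\gamma}(s)}\sum_{j\in\bN_\gamma}\xi_{ij}(s)\,\delta_{Z^{j,N}_s}.
\end{aligned}
\end{equation}
Here and below, an average over an empty neighborhood is zero.

\section{Laws of large numbers}\label{sec:lln}

The limiting particles have the same initial states and the same noises. For $i$ of type $\alpha$,
\begin{equation}\label{eq:X}
X^i_t=X^i_0+\sum_{\gamma=1}^K\int_0^t b_{\alpha\gamma}(X^i_s,\mu^\gamma_s)\,ds
+\sum_{\gamma=1}^K\int_0^t\sigma_{\alpha\gamma}(X^i_s,\mu^\gamma_s)\,dW^i_s,
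\end{equation}
where $\mu^\gamma$ is the law on $\cC_d$ of any $X^j$ of type $\gamma$, and $\mu^\gamma_s$ is its marginal at time $s$.

\begin{condition}\label{cond:coef}
For some $L\in(0,\infty)$, all the norms $\|\bar b_{\alpha\gamma}\|_{BL}$ and $\|\bar\sigma_{\alpha\gamma}\|_{BL}$ are at most $L$.
\end{condition}

Under this condition \eqref{eq:Z} and \eqref{eq:X} have pathwise unique strong solutions, by the usual fixed point argument \cite{Sz91}. The pairs $(W^i,X^i)$ are independent of each other and of the graph.

Since the solutions are strong and the graph is independent of the noise, we may reveal the whole history of the graph at time zero. Thus, for each $N$, we work with the augmented filtration $\{\cF_t\}$ generated by $\{\xi_{ij}(s):s\le T\}$, the initial states, and $\{W^i_s:s\le t\}$.

\begin{theorem}\label{thm:lln}
Under Condition \ref{cond:coef}, for every $N$,
\[
\max_{i\in\bN}\E\|Z^{i,N}-X^i\|_{*,T}^2\le\frac{\kappa}{1\vee\bar N\bar p_N}.
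\]
\end{theorem}

\begin{remark}
As $\sqrt x\le1\vee x$, it follows that $\sup_N\max_i\sqrt{\bar N\bar p_N}\,\E\|Z^{i,N}-X^i\|_{*,T}^2<\infty$. This is \cite[Theorem 3.1]{BBW}.
\end{remark}

The proof is in Section \ref{sec:pflln}. The next statement collects \cite[Corollaries 3.2 and 3.3]{BBW} and is proved in Appendix \ref{app}.

\begin{corollary}\label{cor}
Assume Condition \ref{cond:coef} and $\bar N\bar p_N\to\infty$.
\begin{enumerate}
\item[(a)] The joint law of any $r$ distinct particles of types $\alpha_1,\dots,\alpha_r$, whose labels may depend on $N$, converges weakly to $\mu^{\alpha_1}\otimes\dots\otimes\mu^{\alpha_r}$.
\item[(b)] For each $\alpha$, $N_\alpha^{-1}\sum_{i\in\bN_\alpha}\delta_{Z^{i,N}}\to\mu^\alpha$ weakly, in probability.
\item[(c)] If the graph is constant in time, then $N_{i,\gamma}^{-1}\sum_{j\in\bN_\gamma}\xi_{ij}\delta_{Z^{j,N}}\to\mu^\gamma$ weakly, in probability, for each $i$ and $\gamma$.
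\end{enumerate}
\end{corollary}

\section{Fluctuations and the central limit theorem}\label{sec:clt}

As in \cite{BBW}, fluctuations are studied for a single type and unit diffusion matrix. Type indices are then omitted, so that $N_i(t)$ is the degree of $i$, $p_N(t)$ is the edge probability, and $\mu$ is the law of $X^i$.

\subsection{Canonical processes and an integral operator}

Let $\nu$ be the law of $V^i\doteq(W^i,X^i)$ on $\Omega_d\doteq\cC_d\times\cC_d$, and let $(W_*,X_*)$ be the coordinate process on $\Omega_d$. The centered kernel
\[
\bar b_t(x,y)\doteq\bar b(x,y)-b(x,\mu_t)
\]
is bounded by $2L$ and satisfies $\int\bar b_t(x,y)\,\mu_t(dy)=0$. Define
\[
h(\omega,\omega')\doteq\int_0^T\bar b_t\big(X_{*,t}(\omega),X_{*,t}(\omega')\big)\cdot dW_{*,t}(\omega),\qquad
Af(\omega)\doteq\int h(\omega',\omega)f(\omega')\,\nu(d\omega').
\]
Since $h\in L^2(\nu\otimes\nu)$, the operator $A$ is bounded on $L^2(\nu)$. The following fact is known \cite[Lemma 4.1]{BBW}. We prove it directly in Section \ref{sec:rep}.

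\begin{lemma}\label{lem:inv}
The operator $I-A$ has a bounded inverse on $L^2(\nu)$.
\end{lemma}

\subsection{Central limit theorem}

\begin{condition}\label{cond:dense}
$K=1$, $\bar\sigma\equiv I_d$ and $\liminf_{N\to\infty}\bar p_N>0$.
\end{condition}

For $\phi\in L^2_c(\mu)$, put $\eta^N(\phi)\doteq N^{-1/2}\sum_{i=1}^N\phi(Z^{i,N})$ and $\bphi\doteq\phi(X_*)\in L^2_c(\nu)$.

\begin{theorem}\label{thm:clt}
Under Conditions \ref{cond:coef} and \ref{cond:dense}, the finite dimensional distributions of $\{\eta^N(\phi):\phi\in L^2_c(\mu)\}$ converge to those of the centered Gaussian field $\eta$ with covariance
\[
\E[\eta(\phi)\eta(\psi)]=\big\langle(I-A)^{-1}\bphi,\,(I-A)^{-1}\bpsi\big\rangle_{L^2(\nu)}.
\]
\end{theorem}

This is \cite[Theorem 4.2]{BBW} without the assumption that $\{p_N\}$ is precompact in the uniform topology. The proof is in Section \ref{sec:pfclt}.

\section{Preliminary estimates}\label{sec:prelim}

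Fix $N$. For $k\ge0$, let $\cG_k$ be the family of events of positive probability that are intersections of at most $k$ events of the form $\{\xi_{jl}(t)=1\}$. The edges and times in the intersection are arbitrary, and $\cG_0$ consists of the sure event. For $G\in\cG_k$, write $\PP_G$ and $\E_G$ for probability and expectation given $G$. Under $\PP_G$, the family $(W^i,X^i)_{i\in\bN}$ keeps its law and remains independent of the graph.

In both lemmas we fix $G\in\cG_k$, a vertex $i\in\bN_\alpha$, a type $\gamma$ and a time $s$.

\begin{lemma}\label{lem:deg}
If $m\doteq N_\gamma p_{\alpha\gamma,N}(s)\ge4(k+1)$, then
\[
\E_GN_{i,\gamma}(s)\le2m,\qquad \PP_G\big(N_{i,\gamma}(s)<m/2\big)\le32/m .
\]
\end{lemma}

\begin{proof}
Each event defining $G$ involves a single edge. So the edge processes remain independent under $\PP_G$, and at most $k$ of them change their law. Hence $N_{i,\gamma}(s)$ is a sum of $N_\gamma$ independent Bernoulli variables. Allowing for the loop at $i$, all but at most $k+1$ of them have mean $p_{\alpha\gamma,N}(s)$. The mean of the sum is therefore within $k+1\le m/4$ of $m$, and its variance is at most its mean. Chebyshev's inequality bounds the probability by $2m/(m/4)^2$.
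\end{proof}

\begin{lemma}\label{lem:orth}
Let $g$ be a measurable map from $\cC_d\times\cC_d$ to a Euclidean space, bounded by $L$, and let $Y_j\doteq g(X^i,X^j)-\int g(X^i,y)\,\mu^\gamma(dy)$ for $j\in\bN_\gamma$. Then
\[
\E_G\Big\|\sum_{j\in\bN_\gamma}\xi_{ij}(s)Y_j\Big\|^2\le4L^2\,\E_GN_{i,\gamma}(s).
\]
\end{lemma}

\begin{proof}
If $j\ne l$, then one of these indices, say $l$, differs from $i$, and integrating over $X^l$ gives $\E_G[Y_j\cdot Y_l]=0$. The $Y_j$ are independent of the graph, so only the diagonal terms of the square contribute. Finally, $\|Y_j\|\le2L$.
\end{proof}

\section{Proof of Theorem \ref{thm:lln}}\label{sec:pflln}

Put $n\doteq\bar N\bar p_N$, $D_i(t)\doteq\|Z^{i,N}-X^i\|_{*,t}$ and
\[
F(t)\doteq\sup_{k\ge0}\ \sup_{G\in\cG_k}\ \max_{i\in\bN}\ \frac{\E_GD_i(t)^2}{k+1}.
\]
The function $F$ is nondecreasing. Fix $G\in\cG_k$ and $i\in\bN_\alpha$. Since $G\in\cF_0$, the Cauchy--Schwarz and Doob inequalities give
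\begin{equation}\label{eq:doob}
\E_GD_i(t)^2\le\kappa\sum_{\gamma=1}^K\sum_{c\in\{b,\sigma\}}\int_0^t
\E_G\big\|c_{\alpha\gamma}(Z^{i,N}_s,\mu^{i,\gamma,N}_s)-c_{\alpha\gamma}(X^i_s,\mu^\gamma_s)\big\|^2\,ds .
\end{equation}
The coefficients are bounded, so $F(T)\le\kappa$. This proves the theorem when $n<1$. From now on $n\ge1$.

Fix $s$ and $\gamma$. Let $g$ be as in Lemma \ref{lem:orth}, and suppose also that
\[
\|g(x,y)-g(x',y')\|\le L\big(\|x-x'\|_{*,s}+\|y-y'\|_{*,s}\big).
\]
Set
\[
\Gamma\doteq\frac1{N_{i,\gamma}(s)}\sum_{j\in\bN_\gamma}\xi_{ij}(s)\,g(Z^{i,N},Z^{j,N})-\int g(X^i,y)\,\mu^\gamma(dy).
\]
The differences in \eqref{eq:doob} have this form, with $g(x,y)=\bar b_{\alpha\gamma}(x_s,y_s)$ or $\bar\sigma_{\alpha\gamma}(x_s,y_s)$. We claim that
\begin{equation}\label{eq:claim}
\E_G\|\Gamma\|^2\le\kappa(k+1)\Big(F(s)+\frac1n\Big).
\end{equation}

Let $m\doteq N_\gamma p_{\alpha\gamma,N}(s)\ge n$. If $m<4(k+1)$, then $(k+1)/n>1/4$, and \eqref{eq:claim} holds because $\|\Gamma\|\le2L$. Suppose then that $m\ge4(k+1)$. On the event $\{N_{i,\gamma}(s)\ge m/2\}$, we replace each $g(Z^{i,N},Z^{j,N})$ by $g(X^i,X^j)$ and apply Jensen's inequality to the average of the errors. Off this event we use $\|\Gamma\|\le2L$. With $Y_j$ as in Lemma \ref{lem:orth}, the result is
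\begin{equation}\label{eq:split}
\begin{aligned}
\|\Gamma\|^2\le{}&3L^2D_i(s)^2+\frac{6L^2}m\sum_{j\in\bN_\gamma}\xi_{ij}(s)D_j(s)^2\\
&+\frac{12}{m^2}\Big\|\sum_{j\in\bN_\gamma}\xi_{ij}(s)Y_j\Big\|^2+4L^2\,\mathbf 1_{\{N_{i,\gamma}(s)<m/2\}}.
\end{aligned}
\end{equation}
Under $\PP_G$, the first term has mean at most $3L^2(k+1)F(s)$. The last two have mean at most $\kappa/m$, by Lemmas \ref{lem:deg} and \ref{lem:orth}. For the second term, note that $G\cap\{\xi_{ij}(s)=1\}$ is either null or a member of $\cG_{k+1}$. Therefore
\[
\E_G\big[\xi_{ij}(s)D_j(s)^2\big]\le\PP_G(\xi_{ij}(s)=1)\,(k+2)F(s).
\]
By Lemma \ref{lem:deg}, the sum of the right side over $j\in\bN_\gamma$ is at most $2m(k+2)F(s)$. As $k+2\le2(k+1)$, this proves \eqref{eq:claim}.

Insert \eqref{eq:claim} into \eqref{eq:doob}, divide by $k+1$, and take the supremum over $k$, $G$ and $i$. This gives
\[
F(t)\le\kappa\int_0^t\Big(F(s)+\frac1n\Big)ds .
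\]
By Gronwall's lemma $F(T)\le\kappa/n$, and the case $k=0$ is the theorem. \qed

\medskip
For later use, \eqref{eq:claim} with $k=0$ now reads
\begin{equation}\label{eq:Gamma}
\E\|\Gamma\|^2\le\frac{\kappa}{\bar N\bar p_N}\qquad\text{whenever }\bar N\bar p_N\ge1 .
\end{equation}

\section{Proof of Theorem \ref{thm:clt}}\label{sec:pfclt}

Fix $p_*$ with $0<p_*<\liminf_N\bar p_N$, and take $N$ so large that $\bar p_N\ge p_*$ and $Np_*\ge1$. Constants may now depend on $p_*$. Define
\[
\Delta^i_t\doteq\frac1{N_i(t)}\sum_{j=1}^N\xi_{ij}(t)\,\bar b_t(X^i_t,X^j_t),\qquad
B^i_t\doteq W^i_t-\int_0^t\Delta^i_s\,ds,
\]
and let $d\Q^N\doteq e^{J^N}d\PP$, where
\begin{equation}\label{eq:J}
\begin{aligned}
J^N&\doteq\sum_{i=1}^N\int_0^T\Delta^i_t\cdot dW^i_t-\frac12\sum_{i=1}^N\int_0^T\|\Delta^i_t\|^2dt\\
&=\sum_{i=1}^N\int_0^T\Delta^i_t\cdot dB^i_t+\frac12\sum_{i=1}^N\int_0^T\|\Delta^i_t\|^2dt .
\end{aligned}
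\end{equation}
Since $\|\Delta^i_t\|\le2L$, Girsanov's theorem \cite[Chapter VIII]{RY} applies. The probability measure $\Q^N$ is equivalent to $\PP$ and agrees with it on $\cF_0$, and $(B^1,\dots,B^N)$ is an $\{\cF_t\}$-Brownian motion under $\Q^N$. Moreover,
\[
dX^i_t=\big(b(X^i_t,\mu_t)+\Delta^i_t\big)dt+dB^i_t
=\frac1{N_i(t)}\sum_{j=1}^N\xi_{ij}(t)\,\bar b(X^i_t,X^j_t)\,dt+dB^i_t .
\]
This is equation \eqref{eq:Z} driven by the $B^i$. By uniqueness,
\begin{equation}\label{eq:law}
\big((X^i)_{i\in\bN},\xi\big)\text{ under }\Q^N\text{ has the law of }\big((Z^{i,N})_{i\in\bN},\xi\big)\text{ under }\PP .
\end{equation}
The symbol $\E$ without a subscript continues to refer to $\PP$, under which the $V^i$ are i.i.d.\ and independent of the graph.

\subsection{It\^o's representation and the proof of Lemma \ref{lem:inv}}\label{sec:rep}

Let $\{\cH_t\}$ be the $\nu$-augmented filtration on $\Omega_d$ generated by $X_{*,0}$ and $W_*$. The process $X_*$ is a strong solution, so it is adapted and $\cH_T$ contains all Borel sets. By It\^o's representation theorem, every $f\in L^2(\nu)$ can be written as
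\begin{equation}\label{eq:rep}
f=f_0(X_{*,0})+\int_0^Tu_t\cdot dW_{*,t},\qquad
\|f\|^2_{L^2(\nu)}=\|f_0\|^2_{L^2(\mu_0)}+\int_0^T\E_\nu\|u_t\|^2dt,
\end{equation}
with $u$ predictable. (For functions of $W_*$ alone, see \cite[Chapter V, \S3]{RY}. Their products with bounded functions of $X_{*,0}$ are then representable and span a dense subspace, and the representable variables form a closed subspace.) We choose $u$ predictable for the uncompleted coordinate filtration. We also set $u_t=0$ on the null set of times where $\E_\nu\|u_t\|^2=\infty$.

Apply the It\^o isometry in the variable $\omega'$ in the definition of $A$. This gives
\begin{equation}\label{eq:A}
Af=\int_0^Ta_t(X_{*,t})\,dt,\qquad\text{where}\quad a_t(y)\doteq\E_\nu\big[u_t\cdot\bar b_t(X_{*,t},y)\big].
\end{equation}
Because $\bar b_t$ is centered, $\int a_t\,d\mu_t=0$. In particular, $Af$ has mean zero.

\begin{proof}[Proof of Lemma \ref{lem:inv}]
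For $g\in L^2(\nu)$, let $\beta_t(x)\doteq\E_\nu[g\,\bar b_t(x,X_{*,t})]$. By \eqref{eq:A} and Fubini's theorem, $\langle Af,g\rangle_{L^2(\nu)}=\int_0^T\E_\nu[u_t\cdot\beta_t(X_{*,t})]\,dt$ for every $f$. Thus
\[
A^*g=\int_0^T\beta_t(X_{*,t})\cdot dW_{*,t}.
\]
Let $\Pi_t$ denote conditional expectation given $\cH_t$. In the definition of $\beta_t$ we may replace $g$ by $\Pi_tg$, so $\|\beta_t(x)\|\le2L\|\Pi_tg\|_{L^2(\nu)}$. Consequently,
\[
\|\Pi_tA^*g\|_{L^2(\nu)}^2\le4L^2\int_0^t\|\Pi_sg\|_{L^2(\nu)}^2\,ds .
\]
Iterating, and using $\Pi_T=I$, we get $\|A^k\|^2=\|(A^*)^k\|^2\le(4L^2T)^k/k!$. Hence $\sum_{k\ge0}A^k$ converges in operator norm and is the inverse of $I-A$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:clt}}

Fix $\phi\in L^2_c(\mu)$ and let $f\doteq(I-A)^{-1}\bphi$. Both $\eta^N(\phi)$ and $f$ are linear in $\phi$. By \eqref{eq:law} and the Cram\'er--Wold device, it suffices to show that the law of $N^{-1/2}\sum_i\phi(X^i)$ under $\Q^N$ converges to the centered normal law with variance $\|f\|^2_{L^2(\nu)}$.

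Let $f_0$, $u$ and $a$ correspond to $f$ as in \eqref{eq:rep} and \eqref{eq:A}, and put $u^i_t\doteq u_t(V^i)$. Since $f=\bphi+Af$ has mean zero, $\int f_0\,d\mu_0=0$. Evaluating $\bphi=f-Af$ at $V^i$ gives, almost surely,
\[
\phi(X^i)=f_0(X^i_0)+\int_0^Tu^i_t\cdot dW^i_t-\int_0^Ta_t(X^i_t)\,dt .
\]
Stochastic integrals are unchanged by an equivalent change of measure, so this also holds under $\Q^N$. Substituting $dW^i_t=dB^i_t+\Delta^i_t\,dt$ and summing over $i$, we obtain
\begin{equation}\label{eq:dec}
\frac1{\sqrt N}\sum_{i=1}^N\phi(X^i)=S^N+M^N_T+R^N,
\end{equation}
where
\begin{gather*}
S^N\doteq\frac1{\sqrt N}\sum_{i=1}^Nf_0(X^i_0),\qquad
M^N_t\doteq\frac1{\sqrt N}\sum_{i=1}^N\int_0^tu^i_s\cdot dB^i_s,\\
R^N\doteq\frac1{\sqrt N}\int_0^T\sum_{i=1}^N\big(u^i_t\cdot\Delta^i_t-a_t(X^i_t)\big)\,dt .
\end{gather*}
We use two facts, which are proved in Section \ref{sec:pfprop}.

\begin{proposition}\label{prop}
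\textup{(a)} If $E_N$ are events with $\PP(E_N)\to0$, then $\Q^N(E_N)\to0$.

\textup{(b)} $\E|R^N|\le\kappa\|f\|_{L^2(\nu)}/\sqrt N$.
\end{proposition}

Under $\Q^N$, $M^N$ is a continuous local martingale with quadratic variation
\[
[M^N]_t=\frac1N\sum_{i=1}^N\int_0^t\|u^i_s\|^2ds .
\]
Under $\PP$, $[M^N]_T$ is an average of i.i.d.\ variables with finite mean $v\doteq\int_0^T\E_\nu\|u_t\|^2dt$. The law of large numbers and part (b) show that
\begin{equation}\label{eq:prob}
[M^N]_T\to v\qquad\text{and}\qquad R^N\to0
\end{equation}
in $\PP$-probability. By part (a), \eqref{eq:prob} also holds in $\Q^N$-probability.

What remains is the usual proof of the CLT for continuous martingales. Fix $\theta\in\R$ and let
\[
\tau\doteq T\wedge\inf\{t:[M^N]_t\ge v+1\},\qquad
\mathcal E^N\doteq\exp\Big(\ii\theta M^N_\tau+\frac{\theta^2}2[M^N]_\tau\Big).
\]
Then $\mathcal E^N$ is the terminal value of a $\Q^N$-martingale that starts at $1$ and is bounded by $e^{\theta^2(v+1)/2}$. Since $S^N$ is $\cF_0$-measurable and $\Q^N=\PP$ on $\cF_0$, the classical CLT gives
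\[
\E_{\Q^N}\big[e^{\ii\theta S^N}\mathcal E^N\big]=\E\,e^{\ii\theta S^N}\to\exp\Big(-\frac{\theta^2}2\|f_0\|^2_{L^2(\mu_0)}\Big).
\]
By \eqref{eq:prob}, $\Q^N(\tau=T)\to1$, and the uniformly bounded variables $e^{\ii\theta(M^N_T+R^N)}-e^{-\theta^2v/2}\mathcal E^N$ tend to zero in $\Q^N$-probability. Therefore
\[
\E_{\Q^N}e^{\ii\theta(S^N+M^N_T+R^N)}\to\exp\Big(-\frac{\theta^2}2\big(\|f_0\|^2_{L^2(\mu_0)}+v\big)\Big)
=\exp\Big(-\frac{\theta^2}2\|f\|^2_{L^2(\nu)}\Big),
\]
where the equality is \eqref{eq:rep}. In view of \eqref{eq:dec}, this proves the theorem. \qed

\subsection{Proof of Proposition \ref{prop}}\label{sec:pfprop}

(a) By \eqref{eq:law}, followed by \eqref{eq:Gamma} and Theorem \ref{thm:lln},
\begin{align*}
\E_{\Q^N}\|\Delta^i_t\|^2&=\E\big\|b(Z^{i,N}_t,\mu^{i,N}_t)-b(Z^{i,N}_t,\mu_t)\big\|^2\\
&\le2\,\E\big\|b(Z^{i,N}_t,\mu^{i,N}_t)-b(X^i_t,\mu_t)\big\|^2+2L^2\,\E\|Z^{i,N}_t-X^i_t\|^2\le\frac\kappa N .
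\end{align*}
The second line of \eqref{eq:J} and the It\^o isometry now give $\E_{\Q^N}|J^N|\le\kappa$. Hence, for every $r>0$,
\[
\Q^N(E_N)\le e^r\,\PP(E_N)+\Q^N(J^N>r)\le e^r\,\PP(E_N)+\frac\kappa r .
\]
Let $N\to\infty$ and then $r\to\infty$.

\medskip
(b) All computations in this part are under $\PP$. Fix $t$, and write
\[
p\doteq p_N(t),\qquad U_t\doteq(\E_\nu\|u_t\|^2)^{1/2},\qquad\rho_i\doteq\frac{N_i(t)}{Np}.
\]
Since $\rho_i\Delta^i_t=(Np)^{-1}\sum_j\xi_{ij}(t)\bar b_t(X^i_t,X^j_t)$, the integrand in $R^N$ equals
\begin{equation}\label{eq:two}
\sum_{i=1}^N(1-\rho_i)\,u^i_t\cdot\Delta^i_t+\frac1N\sum_{i,j=1}^N\Psi_{ij},\qquad
\Psi_{ij}\doteq\frac{\xi_{ij}(t)}p\,u^i_t\cdot\bar b_t(X^i_t,X^j_t)-a_t(X^j_t).
\end{equation}
We show that each of the two terms has $L^1$ norm at most $\kappa U_t$.

The variable $N_i(t)-1$ is binomial with parameters $N-1$ and $p$, so $\E(1-\rho_i)^2\le\kappa/N$. Lemma \ref{lem:orth} with $k=0$ gives $\E\|\rho_i\Delta^i_t\|^2\le\kappa/N$. As $\|\Delta^i_t\|\le\|\rho_i\Delta^i_t\|+2L|1-\rho_i|$, it follows that $\E\|\Delta^i_t\|^2\le\kappa/N$. Now $\rho_i$ and $u^i_t$ are independent, so the Cauchy--Schwarz inequality yields
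\[
\E\big|(1-\rho_i)\,u^i_t\cdot\Delta^i_t\big|\le\big(\E(1-\rho_i)^2\big)^{1/2}\,U_t\,\big(\E\|\Delta^i_t\|^2\big)^{1/2}\le\frac{\kappa U_t}N .
\]
This bounds the first term in \eqref{eq:two}.

For the second, $|a_t|\le2LU_t$, so $\E\Psi_{ij}^2\le\kappa U_t^2$ for all $i,j$. The terms with $i=j$ therefore contribute at most $\kappa U_t$. For $i\ne j$, the variable $\Psi_{ij}$ is a function of $(V^i,V^j,\xi_{ij}(t))$, and
\[
\E[\Psi_{ij}\mid V^i]=0,\qquad\E[\Psi_{ij}\mid V^j]=0 .
\]
The first identity holds because $\bar b_t(x,\cdot)$ and $a_t$ have $\mu_t$-mean zero. The second follows from $\E\xi_{ij}(t)=p$ and the definition of $a_t$. Two different edges $\{i,j\}$ and $\{k,l\}$ share at most one vertex. Given the variable $V$ of that vertex, if there is one, $\Psi_{ij}$ and $\Psi_{kl}$ are independent and centered. Thus they are orthogonal, and
\[
\E\Big(\frac1N\sum_{i\ne j}\Psi_{ij}\Big)^2=\frac1{N^2}\sum_{i<j}\E(\Psi_{ij}+\Psi_{ji})^2\le\kappa U_t^2 .
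\]
This bounds the second term in \eqref{eq:two}. Integrating over $t$ and using \eqref{eq:rep}, we conclude that
\[
\E|R^N|\le\frac\kappa{\sqrt N}\int_0^TU_t\,dt\le\frac{\kappa\|f\|_{L^2(\nu)}}{\sqrt N},
\]
as claimed. \qed

\appendix

\section{Proof of Corollary \ref{cor}}\label{app}

Part (a) follows from Theorem \ref{thm:lln}, because the corresponding $X^i$ have exactly the stated product law.

Weak convergence of sub-probability measures on $\cC_d$ is determined by a countable family of bounded Lipschitz functions. For (b) and (c) it is therefore enough to prove convergence in probability of the integral of each $\varphi$ with $\|\varphi\|_{BL}\le L$. In (b), Theorem \ref{thm:lln} allows us to replace $\varphi(Z^{i,N})$ by $\varphi(X^i)$, and the classical law of large numbers applies. In (c), use \eqref{eq:Gamma} with $s=T$ and $g(x,y)=\varphi(y)$. \qed

\end{document}
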